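\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\WF}{W\!F}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Analytic Wave Front Set for Schr\"odinger Equations\\ with Critical, Locally Analytic Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

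\begin{document}
\maketitle

\begin{abstract}
Martinez, Nakamura and Sordoni characterized the analytic wave front set of solutions to Schr\"odinger equations with time-independent, globally analytic, subquadratic perturbations of the Laplacian. We obtain such a characterization for time-dependent coefficients that are analytic only in a conic neighborhood of one outgoing geodesic. The tangential part of the metric need not decay, and for short times the potential may grow quadratically and the magnetic potential linearly. The result is a two-sided estimate with an exponentially small remainder, so it also covers the Gevrey, $C^\infty$ and Sobolev wave front sets. As an application, we prove the recurrence of analytic singularities for perturbed harmonic oscillators.
\end{abstract}

\section{Introduction}

This paper concerns the analytic singularities of solutions to $i\pa_tu=H(t)u$, where $H(t)$ is a second order operator with variable coefficients. We show that the microlocal size of $u(0)$ at the starting point of an outgoing geodesic is comparable to that of a modified free evolution of $u(T)$ at the scattering data of this geodesic.

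\vskip 0.2cm
In the $C^\infty$ category, the microlocal smoothing effect goes back to Craig, Kappeler and Strauss \cite{CKS} and to Wunsch \cite{Wu}. Necessary and sufficient conditions for regularity were found by Hassell and Wunsch \cite{HaWu} and by Nakamura \cite{Na1,Na2}. They were extended to more general scattering metrics in \cite{ItNa}, to perturbed harmonic oscillators in \cite{MaNa}, and to time-dependent coefficients in \cite{KOY,AbMu}. Space-time singularities have been studied recently in \cite{FuIt,ItTa}.

\vskip 0.2cm
In the analytic category, smoothing effects are due to Robbiano and Zuily \cite{RoZu1,RoZu2} and to Martinez, Nakamura and Sordoni \cite{MNS0}. The latter authors characterized the analytic wave front set for short-range perturbations in \cite{MNS1}, and for long-range ones in \cite{MNS2}, which is the strongest result of this kind known to us. There, the coefficients are time-independent and holomorphic in $\{|\Im z|<\nu\jap{\Re z}\}$. The perturbation of the metric, the magnetic potential and the electric potential are respectively $\cO(\jap z^{-\sigma})$, $\cO(\jap z^{1-\sigma})$ and $\cO(\jap z^{2-\sigma})$, with $\sigma>0$. The criterion uses a semiclassical Fourier integral operator acting on Sj\"ostrand spaces.

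\vskip 0.2cm
We go beyond \cite{MNS1,MNS2} in three directions. First, we reach the endpoint $\sigma=0$. Only the radial part of the metric has to be asymptotically Euclidean, at a Dini rate, and quadratic potentials and constant magnetic fields are admitted for short times. Second, the coefficients may depend on time, and nothing is assumed outside a neighborhood of the geodesic that is conic at infinity. Third, the conclusion is an estimate without loss, in terms of an operator that does not depend on the semiclassical parameter. It therefore applies to every decay rate of the FBI transform up to the exponential one. Since our coefficients are analytic near the geodesic, we do not supersede the results on smooth coefficients quoted above.

\vskip 0.2cm
The main difficulty in \cite{MNS1,MNS2} is that the relevant region of phase space grows with time. We avoid it by using a family of classical trajectories as coordinates. The equation then becomes a \emph{differential} equation on a fixed ball, with analytic coefficients that are integrable in time, and a weighted estimate in the Hermite basis applies. Several ingredients are borrowed. The modifier $W$ is that of \cite{Na2}, also used in \cite{MNS2}. The change of variables is a nonlinear form of the pseudo-conformal transformation, close in spirit to \cite{HaWu} and to the position representation of long-range scattering \cite{Ya,DeGe}. Hermite expansions along a trajectory, truncated at order $1/h$, are due to Hagedorn and Joye \cite{HaJo}, and we combine them with exponential weights in the spirit of \cite{Ma}.

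\vskip 0.2cm
The results are stated in Section~2. Section~3 contains the semiclassical propagation estimate, and Section~4 the reduction to a fixed ball. The short-range case, which needs no further construction, is treated in Section~5. We build the modifier in Section~6 and prove the main theorem in Section~7. The Appendix shows that the conic domain of holomorphy cannot be replaced by one of sublinear width.

\section{Notations and Main Result}

For $t\in[0,T]$ and $D=-i\nabla_x$, let
\[
H(t)=\tfrac12 D\cdot a(t,x)D+\tfrac12\bigl(b(t,x)\cdot D+D\cdot b(t,x)\bigr)+V(t,x),
\]
where $a$ is a symmetric matrix and $b$ is a vector. The dot product is bilinear on $\co^n$, and $z^2=z\cdot z$. We set
\[
p(t,x,\xi)=\tfrac12a(t,x)\xi\cdot\xi+b(t,x)\cdot\xi+V(t,x),\qquad p_0(x,\xi)=\tfrac12a(0,x)\xi\cdot\xi .
\]
We fix a non-empty compact set $\Sigma\subset S^{n-1}$, possibly a single point, and write
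\[
\Gamma(\nu,L)=\bigl\{z\in\co^n\ \big|\ |z|>L,\ \mathrm{dist}(z/|z|,\Sigma)<\nu\bigr\}.
\]

\begin{ass}
There are $\nu\in(0,1/10]$, $L_0>0$ and an open set $\tilde\Omega\subset\co^n$ containing $\Gamma(\nu,L_0)$, such that $a,b,V$ are continuous on $[0,T]\times\tilde\Omega$, holomorphic in $z$, and real on $\Omega:=\tilde\Omega\cap\re^n$. On $[0,T]\times\Gamma(\nu,L_0)$,
\[
|a|\le C_0,\qquad |az-z|\le\mu(|z|)|z|,\qquad |b|\le\beta(|z|)|z|,\qquad |V|\le\beta(|z|)|z|^2,
\]
where $C_0\ge1$, the functions $\mu,\beta:(0,\infty)\to[0,C_0]$ are non-increasing, and $\int_1^\infty\mu(r)\,dr/r<\infty$.
\end{ass}

By a \emph{solution} we mean any $u\in C([0,T];L^2(\re^n))$ such that $i\pa_tu=H(t)u$ in $\mathcal D'((0,T)\times\Omega)$. No equation is imposed outside $\Omega$.

A point $(x_0,\xi_0)\in T^*\Omega\setminus0$ is called \emph{outgoing} if the geodesic $(y(s),\eta(s))=\exp sH_{p_0}(x_0,\xi_0)$ exists in $T^*\Omega$ for all $s\ge0$, and
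\[
\lim_{s\to+\infty}y(s)/s=\lim_{s\to+\infty}\eta(s)=:\xi_+\ne0,\qquad \xi_+/|\xi_+|\in\Sigma .
\]

We measure singularities with the FBI transform
\[
\cT f(x,\xi)=2^{-n/2}(\pi h)^{-3n/4}\int e^{i(x-y)\cdot\xi/h-(x-y)^2/2h}f(y)\,dy,
\]
which is an isometry from $L^2(\re^n)$ into $L^2(\re^{2n})$ (see \cite{Ma}). For $\rho\in\re^{2n}$, let $\|f\|_{\rho,r}$ be the $L^2$ norm of $\cT f$ on the ball of center $\rho$ and radius $r$. For $\rho\in T^*\re^n\setminus0$, we have $\rho\notin\WF_a(f)$ if and only if $\|f\|_{\rho,r}=\cO(e^{-c/h})$ as $h\to0_+$, for some $r,c>0$ \cite{Sj,Ma}. The wave front sets of Gevrey order $k>1$, of class $C^\infty$ and of class $H^m$ are defined in the same way, by the conditions
\[
\|f\|_{\rho,r}=\cO(e^{-ch^{-1/k}}),\qquad \|f\|_{\rho,r}=\cO(h^\infty),\qquad \int_0^1h^{-2m-1}\|f\|_{\rho,r}^2\,dh<\infty .
\]
The symbol $\WF_*$ stands for any one of these four notions.

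Let $f,g$ be bounded in $L^2$, and let $\rho,\rho'\in\re^{2n}$. All four may depend on $h$. We write
\[
(f;\rho)\simeq(g;\rho')
\]
if, for every $r'>0$, there are $r,c,C>0$ such that, for $h$ small enough,
\[
\|f\|_{\rho,r}\le C\|g\|_{\rho',r'}+Ce^{-c/h},\qquad \|g\|_{\rho',r}\le C\|f\|_{\rho,r'}+Ce^{-c/h}.
\]
When nothing depends on $h$, this implies $\rho\in\WF_*(f)\iff\rho'\in\WF_*(g)$.

We now describe the modifier. Fix a large $R$. For large $\zeta$ with direction close to $\Sigma$, let $(Y,Z)(t,\zeta)$ be the Hamilton trajectory of $p$ starting at $t=0$ from $(R\zeta/|\zeta|,\zeta)$, and set
\begin{equation}\label{defW}
A(t,\zeta)=\int_0^t\bigl(Z\cdot\pa_tY-p(t',Y,Z)\bigr)dt',\qquad W(t,Z(t,\zeta))=Y\cdot Z-A .
\end{equation}
Then $\pa_tW=p(t,\nabla_\xi W,\xi)$ and $W(0,\xi)=R|\xi|$. Replacing $p$ by $p_0$, we obtain $Y_0,Z_0,A_0,W_0$, and we set $Z_+(\zeta)=\lim_{s\to+\infty}Z_0(s,\zeta)$. Finally, let
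\[
\kappa=Z(T,\cdot)\circ Z_+^{-1},\qquad \widehat{Kf}=|\det\kappa'|^{1/2}\,\hat f\circ\kappa .
\]
We show in Section~6 that $W(T,\cdot)$ and $\kappa$ are defined on sets of the form $\Gamma(\nu',L')\cap\re^n$. Outside these sets we put $W=0$ and $\widehat{Kf}=0$, respectively.

The main theorem reads as follows.

\begin{thm}\label{main}
Let Assumption A hold. There is $T_0>0$, depending only on $n,\nu,C_0$, with the following property. Assume either that $T\le T_0$, or that $T$ is arbitrary and $\beta(r)\to0$ as $r\to\infty$. Let $R$ be large enough. Then, for every outgoing point $(x_0,\xi_0)$, the limit
\[
x_+:=\lim_{s\to+\infty}\bigl(y(s)-\nabla_\xi W_0(s,\eta(s))\bigr)
\]
exists, and every solution satisfies
\begin{equation}\label{main1}
(u(0);x_0,\xi_0)\simeq\bigl(Ke^{iW(T,D)}u(T);x_+,\xi_+\bigr).
\end{equation}
In particular,
\[
(x_0,\xi_0)\in\WF_*(u(0))\iff(x_+,\xi_+)\in\WF_*\bigl(Ke^{iW(T,D)}u(T)\bigr).
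\]
If $\beta(r)\to0$, both statements also hold with $K$ replaced by the identity.
\end{thm}

No modifier is needed for short-range perturbations of $H_\omega:=-\frac12\Delta+\frac12\omega^2x^2$, where $\omega\ge0$.

\begin{ass}
Assumption A holds and, on $[0,T]\times\Gamma(\nu,L_0)$,
\[
|az\cdot z-z^2|\le\mu(|z|)|z|,\qquad |b|+|b\cdot z|+|V-\tfrac12\omega^2z^2|\le\beta_1(|z|)|z|,
\]
where $\beta_1$ is bounded, non-increasing, and tends to $0$ at infinity.
\end{ass}

\begin{thm}\label{short}
Let Assumption B hold, with $\omega T<\pi$. For every outgoing point, the limit $x_+:=\lim_{s\to+\infty}(y(s)-s\eta(s))$ exists, and every solution satisfies
\[
(u(0);x_0,\xi_0)\simeq\bigl(e^{iTH_\omega}u(T);x_+,\xi_+\bigr).
\]
\end{thm}

The next statement is the analytic counterpart of the recurrence theorem of Mao and Nakamura \cite{MaNa}.

\begin{cor}\label{rec}
Let Assumption B hold with $\omega=1$ and $T=\pi$, and let $(x_0,\xi_0)$ and $(x_+,\xi_+)$ be as in Theorem~\ref{short}. Let $(y_1(s),\eta_1(s))$, $s\le0$, be a trajectory of $\frac12a(\pi,x)\xi\cdot\xi$ in $T^*\Omega$ such that $(y_1-s\eta_1,\eta_1)\to-(x_+,\xi_+)$ as $s\to-\infty$. Then every solution satisfies
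\[
(u(0);x_0,\xi_0)\simeq(u(\pi);y_1(0),\eta_1(0)).
\]
\end{cor}

\begin{rem}
The hypotheses of \cite{MNS2} imply Assumption A with $\Omega=\re^n$, $\Sigma=S^{n-1}$ and $\mu,\beta=\cO(r^{-\sigma})$. Under them, every forward non-trapping point is outgoing, because $\eta(s)$ has a non-zero limit \cite[Section 2]{MNS2} and $\pa_sy=a\eta$. So Theorem~\ref{main} applies to that class for all $T$, with the Fourier multiplier $e^{iW(T,D)}$. The hypotheses of \cite{MNS1} imply Assumption B with $\omega=0$, and also $s(\eta(s)-\xi_+)\to0$. Hence Theorem~\ref{short} contains \cite[Theorem 2.1]{MNS1}.
\end{rem}

\begin{rem}
The matrix $a-I$ need not decay: a metric $dr^2+r^2g(t,r)$, with $g(t,r)$ a metric on the sphere, satisfies $ax=x$ exactly. Moreover, if $\mathcal H$ is any self-adjoint operator that agrees with a time-independent $H$ on $C_0^\infty(\Omega)$, then $e^{-it\mathcal H}u_0$ is a solution. Obstacles, Coulomb singularities and rough coefficients are thus allowed outside $\Omega$.
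\end{rem}

\begin{rem}
In Theorem~\ref{short}, the condition $\beta_1\to0$ cannot be dropped, since a constant $b$ or a linear $V$ translates the singularities. The restriction on $T$ cannot be dropped either. Indeed, for $H=H_1$ and $T=\pi$ the proof would locate the singularities of $u(0)$ in the behavior of $u(\pi)$ at spatial infinity, whereas $u(\pi)$ may have compact support; Corollary~\ref{rec} describes what happens at that time.
\end{rem}

\section{Preliminaries}

The relation $\simeq$ is an equivalence relation. The class of $(f;x,\xi)$ does not change if $(x,\xi)$ is moved by $o(1)$. Nor does it change if $f$ is modified by $\cO(e^{-c/h})$ in $L^2$, or by a bounded family in $L^2$ vanishing on a ball of fixed radius around $x$. We also recall that, with $\cF_hf(\xi)=h^{-n/2}\hat f(\xi/h)$,
\begin{equation}\label{fourier}
|\cT\cF_hf(\xi,-x)|=|\cT f(x,\xi)| .
\end{equation}

Let $\Pi_k$ be the spectral projection of $\frac12(x^2-h^2\Delta)$ for the eigenvalue $h(k+n/2)$, and let $\Pi_{\le\lambda}=\sum_{k\le\lambda}\Pi_k$. Call \emph{word of length $d$} a product $\mathsf w$ of $d$ factors, each equal to some $x_j$ or $hD_j$. Writing the factors in terms of creation and annihilation operators, we obtain
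\begin{equation}\label{word}
\|\mathsf w\,\Pi_{\le k}\|\le(2h(k+d))^{d/2},\qquad \Pi_l\,\mathsf w\,\Pi_k=0\ \text{ if }|k-l|>d .
\end{equation}
In the Bargmann representation, $\mathrm{Ran}\,\Pi_k$ consists of the homogeneous polynomials of degree $k$. Polar coordinates then give the formula of Daubechies \cite{Da},
\[
\|f\|_{0,r}^2=\sum_k\tau_k\|\Pi_kf\|^2,\qquad \tau_k=\frac1{(k+n-1)!}\int_0^{r^2/2h}t^{k+n-1}e^{-t}dt .
\]
Markov's inequality yields $1-\tau_k\le2h(k+n)/r^2$ and $\tau_k\le e^{r^2/2h}2^{-k}$. Thus, for $h$ small,
\begin{equation}\label{daub}
\tfrac12\|\Pi_{\le r^2/8h}f\|^2\le\|f\|_{0,r}^2\le\|\Pi_{\le r^2/h}f\|^2+e^{-r^2/6h}\|f\|^2 .
\end{equation}

We consider operators of the form
\begin{equation}\label{Q}
Q(s)=\tfrac12hD\cdot G\,hD+\tfrac12(F\cdot hD+hD\cdot F)+U+h\tilde U,
\end{equation}
where $G$ is symmetric and the coefficients depend on $(s,x)$. We set $q=\frac12G\xi\cdot\xi+F\cdot\xi+U$. The point of the following estimate is that the length of the time interval plays no role.

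\begin{prop}\label{prop}
Fix $r_0,M>0$. All the other data may depend on $h$. Let $\rho(s)=(x(s),\xi(s))$, $s\in[s_0,s_1]$, be a real Hamilton trajectory of $q$ with $|\xi(s)|\le M$. Assume that, for $|z-x(s)|<r_0$, the functions $G,F,U,\tilde U$ are piecewise continuous in $s$, holomorphic in $z$, real for real $z$, and bounded by $m(s)$, where $\int_{s_0}^{s_1}m\le M$. Let $v\in C([s_0,s_1];L^2(\re^n))$ satisfy $\|v(s)\|\le1$, and
\[
ih\pa_sv=Q(s)v\quad\text{weakly in }\{|x-x(s)|<r_0\}.
\]
Then $(v(s_0);\rho(s_0))\simeq(v(s_1);\rho(s_1))$.
\end{prop}

\begin{proof}
\emph{Step 1: centering.} We replace $v$ by $e^{-i(\xi(s)\cdot x+\varphi(s))/h}v(s,x(s)+x)$, where $\dot\varphi=\xi\cdot\dot x-q(s,\rho)$. This translates $|\cT v|$ by $\rho(s)$. It preserves the form (\ref{Q}), and replaces $q$ by its Taylor remainder of order two at $\rho(s)$. After multiplying $m$ by a constant, we may therefore assume that $\rho\equiv0$ and that $F$, $U$ and $\nabla U$ vanish at $x=0$.

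\emph{Step 2: truncation.} Expanding the coefficients in Taylor series, we write
\[
Q=\sum_{d\ge2}Q_d+h\sum_{d\ge0}Q_d' .
\]
Here $Q_d$ and $Q_d'$ are symmetric linear combinations of words of length $d$. The moduli of their coefficients add up to at most $Cm\Lambda^d$, with $\Lambda=\Lambda(n,r_0)$. We put $r_1=\min(r_0/2,e^{-3}/\Lambda)$ and fix $\delta\in(0,1/5)$ so small that
\[
2\Lambda\sqrt\delta\le e^{-3},\qquad 2\sqrt{5n\delta}\le r_1/e .
\]
Let $N$ be the integer part of $\delta/h$, and let $Q^N$ be the sum of the terms with $d\le N$. For $k,d\le N$ we have $2h(k+d)\le4\delta$, so (\ref{word}) gives
\[
\|Q_d\Pi_k\|+h\|Q_d'\Pi_k\|\le Cmh(k+d+1)e^{-3d}.
\]
We used $d\ge2$ to extract the factor $h(k+d)$ from $Q_d$. Hence $Q_{kl}:=\Pi_kQ^N\Pi_l=Q_{lk}^*$ satisfies
\begin{equation}\label{band}
\|Q_{kl}\|\le Cmh(k+1)e^{-2|k-l|}\qquad(k\le N,\ l\ge0).
\end{equation}

Let $\chi\in C_0^\infty(|x|<r_1)$ take values in $[0,1]$ and equal $1$ for $|x|\le r_1/2$. We claim that, for $f\in\mathrm{Ran}\,\Pi_{\le N}$,
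\begin{equation}\label{rem}
\|Q(\chi f)-\chi Q^Nf\|\le Cme^{-N}\|f\| .
\end{equation}
The function to be estimated is $\chi(Q-Q^N)f+[Q,\chi]f$. On the support of $\chi$, the coefficients of $Q-Q^N$ are $\cO(me^{-N})$, and $\|(hD)^\alpha f\|\le C\|f\|$ for $|\alpha|\le2$ by (\ref{word}). The commutator has coefficients $\cO(m)$ supported in $|x|\ge r_1/2$. For $|\alpha|\le1$, (\ref{word}) gives
\[
\|\one_{|x|\ge r_1/2}(hD)^\alpha f\|\le\Bigl(\frac{2\sqrt n}{r_1}\Bigr)^N\sum_j\|x_j^N(hD)^\alpha f\|\le Ce^{-N}\|f\| .
\]
This proves (\ref{rem}). Set $g=\chi v$ and $g_k=\Pi_kg$. Testing the equation against $\chi f$, we obtain
\begin{equation}\label{ode}
ih\dot g_k=\sum_lQ_{kl}g_l+\cO(me^{-N})\qquad(k\le N).
\end{equation}

\emph{Step 3: the weight.} With $C_1$ to be chosen, let
\[
\e(s)=\exp\Bigl(-C_1\int_s^{s_1}m\Bigr)\in[\e_0,1],
\]
where $\e_0>0$ is independent of $h$. For a constant $\gamma\in(0,\e_0\delta/8]$, we set
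\[
w_k=\bigl(1+e^{\e(s)k-\gamma/h}\bigr)^{-1},\qquad \tilde w_k=w_k(1-w_k),\qquad \mathcal E(s)=\sum_{k\le N}w_k\|g_k\|^2 .
\]
Then $\dot w_k=-C_1m\e k\tilde w_k$. Regarding $k$ as a real variable, we also have $\pa_kw_k=-\e\tilde w_k$ and $|\pa_k\log\tilde w_k|\le1$. Hence
\begin{equation}\label{slow}
|w_k-w_l|\le\e|k-l|e^{|k-l|}\min(\tilde w_k,\tilde w_l).
\end{equation}
Moreover $w_k\le e^{-\gamma/h}$ for $k\ge2\gamma/(\e_0h)$, and in particular for $k\ge N/2$.

We differentiate $\mathcal E$ using (\ref{ode}). The terms with $l>N$ contribute $\cO(me^{-c/h})$ by (\ref{band}), since for them either $k\ge N/2$ or $l-k\ge N/2$. By symmetry, the terms with $l\le N$ contribute
\[
\frac1h\sum_{k,l\le N}(w_k-w_l)\,\Im\jap{Q_{kl}g_l,g_k}.
\]
In this sum, (\ref{band}) holds with $\min(k,l)+1$ in place of $k+1$. By (\ref{slow}) and the Schur test, the sum is at most $C_2m\e\sum_k(k+1)\tilde w_k\|g_k\|^2$, where $C_2$ does not depend on $C_1$ or $\gamma$. We take $C_1=2C_2$. The terms with $k\ge1$ are then absorbed by $\sum\dot w_k\|g_k\|^2$, while $\tilde w_0\le e^{-\gamma/h}$. Thus $\dot{\mathcal E}\le Cme^{-c/h}$. Since $w_k(s_1)\ge1/2$ for $k\le\gamma/h$, we conclude that
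\[
\tfrac12\|\Pi_{\le\gamma/h}\,g(s_1)\|^2\le\|\Pi_{\le2\gamma/(\e_0h)}\,g(s_0)\|^2+Ce^{-c/h}.
\]
Given $r'\le r_1/4$, we choose $\gamma\le\e_0r'^2/16$ and $r=\sqrt\gamma$. By (\ref{daub}), and since $v=g$ for $|x|\le r_1/2$,
\[
\|v(s_1)\|_{0,r}\le2\|v(s_0)\|_{0,r'}+Ce^{-c/h}.
\]
The opposite inequality follows on changing $(s,Q)$ into $(-s,-Q)$.
\end{proof}

\begin{lem}\label{change}
Let $B$ be a complex ball with real center $\theta_0$. Let $\psi:B\to\co^n$ and $\phi:B\to\co$ be holomorphic, real on the real, and bounded uniformly in $h$. Assume that $|\ell^{-1}\psi'-I|\le1/2$ for some constant $\ell>0$. Let $f$ be bounded in $L^2$, and set $g=\one_B|\det\psi'|^{1/2}e^{-i\phi/h}f\circ\psi$. Then, for every $\Theta_0\in\re^n$,
\[
(g;\theta_0,\Theta_0)\simeq\bigl(f;\psi(\theta_0),{}^t\psi'(\theta_0)^{-1}(\Theta_0+\nabla\phi(\theta_0))\bigr).
\]
\end{lem}

\begin{proof}
Multiplication by $e^{-is\phi/h}$, $0\le s\le1$, is the evolution generated by $Q=\phi$. By Proposition~\ref{prop}, it remains to treat the case $\phi=0$. After translations, we may assume $\theta_0=\psi(\theta_0)=0$. The maps $\psi_s=(1-s)\,\mathrm{id}+s\psi$ are injective on $B$, and $(\psi_s')^{-1}$ is uniformly bounded. The function $\one_B|\det\psi_s'|^{1/2}f\circ\psi_s$ solves, near $0$, the equation associated with $G=U=\tilde U=0$ and $F=-(\psi_s')^{-1}\pa_s\psi_s$. The curves $(0,{}^t\psi_s'(0)\xi)$ are trajectories of $F\cdot\xi$, so Proposition~\ref{prop} applies again.
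\end{proof}

\section{Reduction to a Fixed Ball}

From now on, $(x_0,\xi_0)$ is outgoing and $u$ is a solution with $\|u(t)\|\le1$. For $t>T$, we set $a=I$, $b=0$, $V=0$ and $u(t)=e^{-i(t-T)H_0}u(T)$. The equation then holds on $(0,\infty)\times\Omega$, with coefficients that are piecewise continuous in $t$. In the time variable $s=t/h$, it reads $ih\pa_su=h^2H(hs)u$. This operator has the form (\ref{Q}), with symbol
\[
p_h(s,x,\xi)=\tfrac12a(hs,x)\xi\cdot\xi+h\,b(hs,x)\cdot\xi+h^2V(hs,x).
\]
For $h=0$, we recover $p_0$.

Let $B$ be a complex ball with real center $\theta_+$, and let $s_0>0$. Let $s_1=s_1(h)\to\infty$ as $h\to0_+$, with $s_1(0)=+\infty$. For small $h\ge0$, we consider functions $Y_h(s,\theta)\in\Gamma(\nu,L_0)$ and $A_h(s,\theta)$ on $[s_0,s_1]\times B$. They are assumed continuous and piecewise $C^1$ in $s$, holomorphic and bounded in $\theta$, and real for real $\theta$. We write $Y_h'=\pa_\theta Y_h$ and $J=\det Y_h'$, and we require:

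\begin{itemize}
\item[(F1)] $|\ell_h(s)^{-1}Y_h'-I|\le1/2$ for some scalar $\ell_h(s)\in[s/C,s]$, and $(Y_h,A_h)(s_0,\cdot)\to(Y_0,A_0)(s_0,\cdot)$ uniformly on $B$.
\end{itemize}
Then $Y_h(s,\cdot)$ is injective, and we define $S_h$ by $S_h(s,Y_h(s,\theta))=A_h(s,\theta)$. Evaluating at $x=Y_h(s,\theta)$ and $t=hs$, we set
\begin{gather*}
G_h=(Y_h')^{-1}a\;{}^t(Y_h')^{-1},\qquad F_h=(Y_h')^{-1}\bigl(a\nabla S_h+hb-\pa_sY_h\bigr),\\
U_h=\pa_sS_h+p_h(s,x,\nabla S_h).
\end{gather*}
By (F1), $G_h=\cO(s^{-2})$. We further require:
\begin{itemize}
\item[(F2)] $\int_{s_0}^\infty\sup_B(|F_0|+|U_0|)\,ds<\infty$ and, as $h\to0_+$,
\[
\int_{s_0}^{s_1}\sup_B\bigl(|G_h-G_0|+|F_h-F_0|+|U_h-U_0|\bigr)ds\to0 .
\]
\item[(F3)] For $s\ge s_0$, $y(s)=Y_0(s,\theta(s))$ with $\theta(s)\in B\cap\re^n$. As $s\to\infty$, $\theta(s)\to\theta_+$ and $\eta(s)-\nabla S_0(s,y(s))\to0$.
\end{itemize}

\begin{prop}\label{frame}
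Under (F1)--(F3), the vector $\Theta(s):={}^tY_0'(s,\theta(s))\bigl(\eta(s)-\nabla S_0(s,y(s))\bigr)$ has a limit $\Theta_+$ as $s\to\infty$. Moreover, the function
\[
v(s,\theta):=\one_B(\theta)\,J^{1/2}e^{-iA_h(s,\theta)/h}\,u(hs,Y_h(s,\theta))
\]
satisfies $(u(0);x_0,\xi_0)\simeq(v(s_1);\theta_+,\Theta_+)$.
\end{prop}

\begin{proof}
We first compute the equation for $v$. Conjugation by $e^{iS_h/h}$ replaces the first order coefficient $hb$ by $a\nabla S_h+hb$, and the potential by $U_h$. The unitary change of variables $f\mapsto J^{1/2}f\circ Y_h$ subtracts $\pa_sY_h$ from the first order coefficient and multiplies the result by $(Y_h')^{-1}$. It also transforms $D\cdot aD$ into
\[
J^{-1/2}D\cdot JG_hD\,J^{-1/2}=D\cdot G_hD-J^{-1/2}\,\mathrm{div}\bigl(JG_h\nabla J^{-1/2}\bigr).
\]
Hence $ih\pa_sv=Q(s)v$ in $B\cap\re^n$, where $Q$ is given by (\ref{Q}) with coefficients $G_h,F_h,U_h$. By (F1) and the Cauchy inequalities, $\tilde U=\cO(hs^{-2})$ on every smaller ball.

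Let $q_h$ be the symbol of $Q$. Under the substitution $(x,\xi)=(Y_h,\nabla S_h+{}^t(Y_h')^{-1}\Theta)$, we have
\[
\xi\cdot dx-p_h\,ds=\Theta\cdot d\theta-q_h\,ds+dS_h .
\]
Therefore $(\theta(s),\Theta(s))$ is a trajectory of $q_0$. Since $\theta(s)$ stays in a compact subset of $B$, the Cauchy inequalities give
\[
|\dot\Theta|\le Cs^{-2}|\Theta|^2+m_0(s)(1+|\Theta|),\qquad m_0\in L^1 .
\]
By (F1) and (F3), $\Theta=o(s)$. The first term is thus $o(s^{-1})|\Theta|$, and Gronwall's lemma gives $\Theta=\cO(s^{1/2})$. The first term is then $\cO(s^{-3/2})|\Theta|$. A second application of Gronwall's lemma shows that $\Theta$ is bounded. So $\dot\Theta$ is integrable, and $\Theta_+$ exists.

On $[0,s_0]$, the trajectory of $p_h$ issued from $(x_0,\xi_0)$ converges to the geodesic. Proposition~\ref{prop}, followed by Lemma~\ref{change} and (F1), gives
\[
(u(0);x_0,\xi_0)\simeq(u(hs_0);y(s_0),\eta(s_0))\simeq(v(s_0);\theta(s_0),\Theta(s_0)).
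\]
In a fixed tube around $(\theta(s),\Theta(s))$, the Hamilton field of $q_0$ has an integrable Lipschitz constant. By (F2), it differs from that of $q_h$ by $o(1)$ in $L^1(ds)$. Hence the trajectory of $q_h$ issued from $(\theta(s_0),\Theta(s_0))$ stays within $o(1)$ of $(\theta(s),\Theta(s))$ on $[s_0,s_1]$, and its end point tends to $(\theta_+,\Theta_+)$. By (F2), the coefficients of $Q$ are bounded in $L^1(ds)$ uniformly in $h$. Proposition~\ref{prop} on $[s_0,s_1]$ completes the proof.
\end{proof}

\section{The Short-Range Case}

Here the coordinates of Section~4 can be written explicitly.

\begin{proof}[Proof of Theorem~\ref{short}]
Let $\ell=\ell_h(s)=\sin(\omega hs)/(\omega h)$, with $\ell=s$ when $\omega h=0$. We take $s_1=T/h$. Since $\omega T<\pi$, we have $s/C\le\ell\le s$ on $[0,s_1]$. Let $B$ be a small ball centered at $\theta_+=\xi_+$, let $s_0$ be large, and set
\[
Y_h=\ell\theta,\qquad A_h=\tfrac12\ell\dot\ell\,\theta^2,\qquad\text{so that}\quad S_h=\dot\ell x^2/2\ell .
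\]
Conditions (F1) and (F3) hold, with $\theta(s)=y(s)/s$ and $\Theta(s)=s\eta(s)-y(s)$. Using $\ddot\ell=-\omega^2h^2\ell$, we find, at $(t,x)=(hs,\ell\theta)$,
\begin{align*}
G_h&=\ell^{-2}a,\qquad\qquad F_h=\ell^{-1}\dot\ell\,(a\theta-\theta)+h\ell^{-1}b,\\
U_h&=\tfrac12\dot\ell^2(a\theta\cdot\theta-\theta^2)+h\dot\ell\,b\cdot\theta+h^2\bigl(V-\tfrac12\omega^2x^2\bigr).
\end{align*}
By Assumption B, the terms containing $a$ are $\cO(s^{-2}+s^{-1}\mu(cs))$ for some $c>0$, which is integrable. For fixed $s$, they converge uniformly on $B$ as $h\to0$. The other terms are $\cO(h\beta_1(cs))$ for $s\le T/h$, and $h\int_0^{T/h}\beta_1(cs)\,ds\to0$. So (F2) follows by dominated convergence. By Proposition~\ref{frame}, $x_+=-\Theta_+$ exists and
\[
(u(0);x_0,\xi_0)\simeq(v(T/h);\xi_+,-x_+).
\]

Put $\mathsf s=\sin(\omega T)/\omega$ (equal to $T$ if $\omega=0$) and $\mathsf c=\cos\omega T$. By Mehler's formula, the kernel of $e^{iTH_\omega}$ is
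\[
(2\pi\mathsf s)^{-n/2}e^{-i(\mathsf c(x^2+y^2)-2x\cdot y)/2\mathsf s},
\]
up to a constant of modulus one. Substituting $y=\mathsf s\theta/h$, we get, up to such a constant,
\[
v(T/h)=\one_B\,\cF_h\bigl(e^{i\mathsf cx^2/2\mathsf s}\,e^{iTH_\omega}u(T)\bigr).
\]
We conclude by (\ref{fourier}), and by Lemma~\ref{change} with $\psi=\mathrm{id}$ and $\phi=h\mathsf cx^2/2\mathsf s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rec}]
As in \cite{MaNa}, we compare both ends with the time $\pi/2$. Let $f=e^{i\pi H_1/2}u(\pi/2)$. Theorem~\ref{short} gives $(u(0);x_0,\xi_0)\simeq(f;x_+,\xi_+)$.

The function $\overline{u(\pi-t)}$ solves the equation with coefficients $(a,-b,V)(\pi-t,x)$. For this equation, $(y_1(0),-\eta_1(0))$ is outgoing, with scattering data $(-x_+,\xi_+)$. We apply Theorem~\ref{short} on $[0,\pi/2]$ and take complex conjugates, which changes $\xi$ into $-\xi$. This gives
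\[
(u(\pi);y_1(0),\eta_1(0))\simeq(e^{-i\pi H_1}f;-x_+,-\xi_+).
\]
Since $e^{-i\pi H_1}f(x)=i^{-n}f(-x)$, the result follows.
\end{proof}

\section{Construction of the Modifier}

We return to Assumption A. Let $R>4L_0$ and $\zeta\in\Gamma(\nu/16,0)$. Let $(Y,Z)(t,\zeta)$ be the complex trajectory of $p$ issued from $(R\zeta/\sqrt{\zeta^2},\zeta)$. We set
\[
\lambda=|\zeta|,\qquad\tau=t+R/\lambda,\qquad\ell=t+R/\sqrt{\zeta^2},\qquad X=Y/\ell,\qquad w=Z-X .
\]
Thus $X(0)=\zeta$, $w(0)=0$ and $|\ell/\tau-1|\le\nu/8$. We also set
\[
m(t)=\mu(\lambda\tau/4)+\one_{[0,T]}(t)\,\tau(1+\tau)\beta(\lambda\tau/4),\qquad\e(t_1)=\int_{t_1}^\infty\frac m\tau\,dt,
\]
so that
\begin{equation}\label{eps}
\e(t_1)\le\int_{(\lambda t_1+R)/4}^\infty\mu(r)\frac{dr}r+\int_0^T(1+\tau)\beta(\lambda\tau/4)\,dt .
\end{equation}

\begin{lem}\label{flow}
There are $\e_*,C>0$, depending only on $n,\nu,C_0$, with the following property. If $\e(0)\le\e_*$, the trajectory exists for all $t\ge0$, $Y$ stays in $\Gamma(\nu/2,2L_0)$, and, for $0\le t_1\le t$,
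\begin{equation}\label{flowest}
|X(t)-X(t_1)|+|w(t)|+\int_{t_1}^t\frac{|w|}\tau\,dt'\le C\bigl(|w(t_1)|+\lambda\e(t_1)\bigr).
\end{equation}
The same holds for $p_0$, with $\beta$ replaced by $0$.
\end{lem}

\begin{proof}
Let $\e_1\le\nu/32$ be a small constant. We work on the maximal interval where $|X-\zeta|+|w|\le\e_1\lambda$. There, $Y/(\lambda\tau)$ is within $\nu/4$ of $\Sigma$. Hence $Y\in\Gamma(\nu/2,2L_0)$ and $\lambda\tau/2\le|Y|\le2\lambda\tau$.

Put $E(t,z)=az-z$. The Cauchy inequalities give, at $z=Y$,
\[
|\pa a|\le\frac C{\lambda\tau},\qquad|\pa E|\le C\mu,\qquad|\pa b|\le C\beta,\qquad|\pa V|\le C\lambda\tau\beta,
\]
where $\mu$ and $\beta$ are evaluated at $\lambda\tau/4$. The first Hamilton equation reads
\begin{equation}\label{Xdot}
\ell\dot X=aZ+b-X=aw+E/\ell+b=aw+\cO(\lambda m).
\end{equation}
Let $(e_j)$ be the canonical basis. Differentiating $az=z+E$, we get $\ell(\pa_ja)X=(I-a)e_j+\pa_jE$. Since $a$ is symmetric, it follows that
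\begin{align*}
\ell(\pa_ja)X\cdot X&=-E_j/\ell+\pa_jE\cdot X=\cO(\lambda\mu),\\
\ell(\pa_ja)X\cdot w&=((I-a)w)_j+\cO(\lambda\mu).
\end{align*}
Moreover, $\ell(\pa_ja)w\cdot w=\cO(\e_1|w|)$. The second Hamilton equation therefore reads
\[
\ell\dot Z=-(I-a)w+\cO(\lambda m+\e_1|w|).
\]
The terms containing $a$ cancel when we combine this with (\ref{Xdot}):
\[
\frac d{dt}(\ell w)=w+\ell\dot Z-\ell\dot X=\cO(\lambda m+\e_1|w|).
\]
Consequently,
\begin{equation}\label{west}
\tau(t)|w(t)|\le C\tau(t_1)|w(t_1)|+C\int_{t_1}^t(\lambda m+\e_1|w|)\,dt' .
\end{equation}
We divide by $\tau(t)^2$ and integrate. By Fubini's theorem, $\mathcal I:=\int_{t_1}^t|w|\,dt'/\tau$ satisfies
\[
\mathcal I\le C|w(t_1)|+C\lambda\e(t_1)+C\e_1\mathcal I,
\]
with $C$ independent of $\e_1$. We fix $\e_1$ so that $C\e_1\le1/2$, which bounds $\mathcal I$. The bound on $w(t)$ then follows from (\ref{west}), because $\tau$ is increasing, and the bound on $X$ follows from (\ref{Xdot}).

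Taking $t_1=0$, we get $|X-\zeta|+|w|\le C\e_*\lambda$, which is less than $\e_1\lambda$ if $\e_*$ is small. So the maximal interval is $[0,\infty)$.
\end{proof}

We now fix the constants, decreasing $\e_*$ finitely many times below in a way that depends only on $n,\nu,C_0$. We take $R$ so large that the first term of (\ref{eps}) is at most $\e_*/2$. For $\lambda\ge R$, the second term is at most $C_0T(2+T)$, and we define $T_0$ by $C_0T_0(2+T_0)=\e_*/2$. If $\beta(r)\to0$, the second term tends to $0$ as $\lambda\to\infty$, whatever $T$ is. In both cases of Theorem~\ref{main}, there is thus $L\ge R$ such that $\e(0)\le\e_*$ for $\lambda>L$.

Set $\Gamma_j=\Gamma(2^{-j}\nu/16,2^jL)$. The trajectories are holomorphic in $\zeta\in\Gamma_0$, and
\begin{equation}\label{near}
|X(t,\zeta)-\zeta|+|Z(t,\zeta)-\zeta|\le C\e_*|\zeta|\qquad(t\ge0).
\end{equation}
Each $z\in\Gamma_{j+1}$ is the center of a ball of radius $c_j|z|$ contained in $\Gamma_j$. Let $\Phi$ be holomorphic on $\Gamma_0$, with $|\Phi(\zeta)-\zeta|\le C\e_*|\zeta|$. For $\e_*$ small, the Cauchy inequalities and the contraction principle show that $\Phi$ is injective on $\Gamma_1$, that $|\Phi'-I|\le1/2$ there, and that
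\[
\Gamma_{j+1}\subset\Phi(\Gamma_j)\subset\Gamma_{j-1}\qquad(j=1,2,3).
\]
This applies to $\Phi=Z(t,\cdot)$, so (\ref{defW}) defines $W(t,\cdot)$ on $\Gamma_2$.

For $p_0$, the same statements hold with $L=0$. Since $\int_0^\infty|w|\,dt/\tau<\infty$, we have $\liminf|w|=0$. Then (\ref{flowest}) shows that $w\to0$ and that $X$ converges. Thus
\begin{equation}\label{lim0}
Z_0(s,\zeta)\to Z_+(\zeta),\qquad Y_0(s,\zeta)/s\to Z_+(\zeta)\qquad(s\to\infty).
\end{equation}
By Vitali's theorem, the convergence is locally uniform, together with all derivatives. The map $Z_+$ is homogeneous of degree one and satisfies $|Z_+(\zeta)-\zeta|\le C\e_*|\zeta|$. Hence $\kappa$ is an injective map from $\Gamma_4$ into $\Gamma_2$, real on the real, and $K$ is a contraction on $L^2$.

Finally, by the Hamilton equations, $Z\cdot\pa_{\zeta_j}Y-\pa_{\zeta_j}A$ does not depend on $t$. It vanishes at $t=0$, so
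\begin{equation}\label{lagr}
d_\zeta A=Z\cdot d_\zeta Y .
\end{equation}
It follows that $\nabla_\xi W(t,Z)=Y$ and $\pa_tW=p(t,\nabla_\xi W,\xi)$. Likewise, wherever $Y(t,\cdot)$ is invertible, the function $S$ defined by $S(t,Y)=A$ satisfies $\nabla S(t,Y)=Z$ and $\pa_tS+p(t,x,\nabla S)=0$. The same identities hold for $p_0$.

\section{Completion of the Proof}

Let $\theta_+=Z_+^{-1}(\xi_+)$, and let $B$ be a small complex ball centered at $\theta_+$. For $h$ small, we have $h^{-1}B\subset\Gamma_3$ and $Z_+(h^{-1}B)\subset\Gamma_4$. For $h>0$, we set
\[
(Y_h,Z_h,A_h)(s,\theta)=(Y,hZ,hA)(hs,\theta/h).
\]
These are the trajectory of $p_h$ issued from $(R\theta/\sqrt{\theta^2},\theta)$ and its action. As $h\to0$, they converge to $(Y_0,Z_0,A_0)$, uniformly for bounded $s$ and for $\theta$ near $\overline B$.

We check the conditions of Section~4, for an arbitrary choice of $s_1(h)\ge T/h$. By (\ref{near}),
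\[
|Y_h/s-\theta|\le C\e_*|\theta|+CR/s\qquad(\theta/h\in\Gamma_0).
\]
The Cauchy inequalities give (F1), with $\ell_h=s$ and $s_0$ large. By (\ref{lagr}) and its consequences, $F_h=0$ and $U_h=0$. Since $G_h=\cO(s^{-2})$, (F2) follows by dominated convergence.

By (\ref{lim0}) and the inverse function theorem, for large $s$ the equation $Y_0(s,\theta)/s=y(s)/s$ has a real solution $\theta(s)\to\theta_+$. Then $\nabla S_0(s,y(s))=Z_0(s,\theta(s))\to\xi_+$, which gives (F3). Proposition~\ref{frame} now yields
\begin{equation}\label{step}
(u(0);x_0,\xi_0)\simeq(v(s_1);\theta_+,\Theta_+).
\end{equation}

Next we identify $x_+$. We have $y(s)=\nabla W_0(s,Z_0(s,\theta(s)))$ and
\[
\eta(s)-Z_0(s,\theta(s))={}^t(Y_0')^{-1}\Theta(s)=s^{-1}\bigl({}^tZ_+'(\theta_+)^{-1}\Theta_++o(1)\bigr).
\]
Since $\nabla W_0=Y_0\circ Z_0^{-1}$, (\ref{lim0}) shows that $s^{-1}\nabla^2W_0(s,\cdot)\to I$ uniformly near $\xi_+$. Therefore $x_+$ exists, and
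\begin{equation}\label{xplus}
x_+=-\,{}^tZ_+'(\theta_+)^{-1}\Theta_+ .
\end{equation}

We then let $s\to\infty$ with $h$ fixed. For $t=T+\vartheta>T$, the evolution is free, so that
\[
u(t,x)=(i\vartheta)^{-n/2}e^{ix^2/2\vartheta}\hat f_\vartheta(x/\vartheta),\qquad f_\vartheta=e^{ix^2/2\vartheta}u(T),
\]
and $f_\vartheta\to u(T)$ in $L^2$ as $\vartheta\to\infty$. Also $Y(t)=Y(T)+\vartheta Z(T)$ and $A(t)=A(T)+\vartheta Z(T)^2/2$. Hence, on the bounded set $h^{-1}B$,
\[
Y(t)/\vartheta\to Z(T)\ \text{ in }C^1,\qquad Y(t)^2/2\vartheta-A(t)\to W(T,Z(T))\ \text{ uniformly}.
\]
Put $g=e^{iW(T,D)}u(T)$ and $\psi_h=Z_h(T/h,\cdot)$. It follows that $v(s)$ converges in $L^2$ to
\begin{align}
v_\infty&=i^{-n/2}\,\one_B\,|\det\psi_h'|^{1/2}\,(\cF_hg)\circ\psi_h\label{v1}\\
&=i^{-n/2}\,\one_B\,|\det Z_+'|^{1/2}\,(\cF_hKg)\circ Z_+ .\label{v2}
\end{align}
The second line uses the definition of $K$ and the homogeneity of $Z_+$. We choose $s_1(h)$ so large that $\|v(s_1)-v_\infty\|\le e^{-1/h}$. By (\ref{step}), (\ref{v2}), Lemma~\ref{change} and (\ref{xplus}),
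\[
(u(0);x_0,\xi_0)\simeq(\cF_hKg;\xi_+,-x_+).
\]
In view of (\ref{fourier}), this is (\ref{main1}).

It remains to remove $K$ when $\beta(r)\to0$. Fix $\theta\in B$ and $s>0$, and apply (\ref{flowest}) with $\zeta=\theta/h$, $t_1=hs$ and $t=T$. The last term of (\ref{eps}) tends to $0$ with $h$. Denoting by $X_0,w_0$ the quantities associated with $p_0$, we obtain
\[
\limsup_{h\to0}|\psi_h(\theta)-X_0(s,\theta)|\le C|w_0(s,\theta)|+C|\theta|\int_{|\theta|s/4}^\infty\mu(r)\frac{dr}r .
\]
Letting $s\to\infty$, we get $\psi_h\to Z_+$ on $B$. By Vitali's theorem, the derivatives converge as well. So we may use (\ref{v1}) instead of (\ref{v2}) in Lemma~\ref{change}, and we obtain $(u(0);x_0,\xi_0)\simeq(g;x_+,\xi_+)$. This ends the proof of Theorem~\ref{main}.\qed

\appendix
\section{Necessity of a Conic Domain}

Theorem~\ref{short} fails if the domain of holomorphy has sublinear width, even for rapidly decaying perturbations.

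\begin{prop}
Let $n=1$, and let $\e(r)>0$ decrease to $0$ as $r\to\infty$. There are entire functions $b,V$, real on $\re$, and $u_0\in L^2(\re)$, with the following properties. The functions $b,V$ are $\cO(e^{-c\sqrt{|z|}})$ on $\{|\Im z|\le\e(|\Re z|)|\Re z|\}$, and, with $a=1$,
\[
(1,1)\notin\WF_a(u_0),\qquad(1,1)\in\WF_a(e^{iH_0}e^{-iH}u_0).
\]
\end{prop}

\begin{proof}
Let $\lambda_k=4^k$ and $\delta_k=4\e(\lambda_k/2)+\lambda_k^{-1/2}$. We define an entire function by
\[
\phi=\sum_{k\ge1}\phi_k,\qquad\phi_k(z)=e^{-\delta_k\lambda_k}e^{-(z-\lambda_k)^2/\lambda_k}\cos z .
\]
Let $z=x+iy$ lie in the given region, with $\e(|x|)\le1/20$. If $x\in[\lambda_k/2,2\lambda_k]$, then $|y|+y^2/\lambda_k\le4\e(\lambda_k/2)\lambda_k$, so $|\phi_k(z)|\le e^{-\sqrt{\lambda_k}}$. Otherwise $|x-\lambda_k|\ge M/2$ with $M=\max(|x|,\lambda_k)$, and $|\phi_k(z)|\le e^{-M/8}$. The same bounds hold for $\phi_k'$, up to a factor $\cO(1+|z|)$. Hence $b=-\phi'$ and $V=\phi'^2/2$ have the required decay, and $H=e^{i\phi}H_0e^{-i\phi}$.

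Let $g=e^{-x}\one_{x>0}$ and $u_0=e^{i\phi}e^{-ix^2/2}g$. Then $u_0$ is analytic near $x=1$, and
\[
e^{iH_0}e^{-iH}u_0=e^{i\phi(x+D)}e^{-ix^2/2}g=e^{-ix^2/2}e^{i\phi(D)}g .
\]
For $h=1/\lambda_k$, the quantity $|\cT(e^{i\phi(D)}g)(1,1)|$ is a constant multiple of
\[
\lambda_k^{1/4}\Bigl|\int e^{i\xi-(\xi-\lambda_k)^2/2\lambda_k}\,e^{i\phi(\xi)}\,\frac{d\xi}{1+i\xi}\Bigr| .
\]
The region $|\xi-\lambda_k|>\lambda_k/4$ contributes $\cO(e^{-c\lambda_k})$. On its complement, $e^{i\phi}=1+i\phi_k+\cO(e^{-2\delta_k\lambda_k})$ for large $k$. The term $1$ contributes $\cO(e^{-c\lambda_k})$, because $g$ is analytic near $1$. In the term $i\phi_k$, we write $e^{i\xi}\cos\xi=(1+e^{2i\xi})/2$ and integrate the oscillating part by parts. We find that the integral has modulus at least $c\lambda_k^{-1/2}e^{-\delta_k\lambda_k}$.

Since $\delta_k\to0$, this is not exponentially small. The $L^2$ and pointwise criteria for $\WF_a$ are equivalent by Cauchy's formula, so $(1,1)\in\WF_a(e^{i\phi(D)}g)$. Multiplication by $e^{-ix^2/2}$ does not change $\WF_a$.
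\end{proof}

\end{document}
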